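\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Blow-up Analysis for the Frank-Kamenetskii Equation without Rate or Symmetry Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

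\begin{abstract}
We describe the interior singularities of nonnegative solutions to the Frank-Kamenetskii equation
$$\pa_tu-\Delta u=e^u\quad\text{in }\Omega\times(0,T),$$
where $\Omega\subseteq\R^n$ and $n\ge3$. No symmetry, monotonicity or bound on the blow-up rate is assumed. For the Dirichlet problem in any smooth bounded domain we prove scale-invariant Morrey estimates up to the blow-up time, and the nondegeneracy of every interior blow-up point. We deduce that the blow-up set has Hausdorff dimension at most $n-1$, and that the solution blows up like $-\log(T-t)$ at all blow-up points outside a closed set of dimension at most $n-3$. This exceptional set is discrete if $n=3$.
\end{abstract}

\medskip
\noindent{\small{\bf MSC 2020.} 35K58, 35B44, 35B65, 35B53, 80A25.}

\tableofcontents

\section{Introduction and main results}

We study the formation of singularities for the equation
\begin{equation}\label{eq}
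\pa_tu-\Delta u=e^u\quad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega\subseteq\R^n$ is a connected open set, $n\ge3$ and $T<\infty$. For $n=3$ this is the solid fuel ignition model of combustion theory (see \cite{BE}). The \emph{blow-up set} $\Sigma$ of a smooth solution consists of the points $a\in\Omega$ such that $u$ is unbounded in every neighborhood of $(a,T)$. One would like to know how large $\Sigma$ can be, and how $u$ behaves near it.

The equation is invariant under the scaling $u\mapsto u(rx,r^2t)+2\log r$, and it has the solution $-\log(T-t)$. Blow-up is said to be of \emph{type I} if
\begin{equation}\label{typeI}
u(x,t)\le-\log(T-t)+C.
\end{equation}
Under this assumption the method of Giga and Kohn \cite{GK1,GK2,GK3} applies. The following result of Fujishima, Ichiya and Ioku, which we state only for $e^u$, extends earlier work of Liu \cite{Liu}.

\begin{thmx}[Theorems 1.1 and 3.1, \cite{FII}]\label{thm-A}
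Let $u\ge0$ solve \eqref{eq}, in any dimension, with zero Dirichlet data. Assume \eqref{typeI} and let $a\in\Sigma$. Then
$$\liminf_{t\to T}\,(T-t)e^{u(a,t)}>0.$$
If $n\le2$, then $u(a+y\sqrt{T-t},t)+\log(T-t)\to0$ locally uniformly in $y$.
\end{thmx}

In dimensions $n\ge3$ the equation is supercritical, and \eqref{typeI} has been proved only for special solutions. These include solutions increasing in time in convex domains \cite{FM}, and radially decreasing solutions for $3\le n\le9$ \cite{FP}. Moreover, for $3\le n\le 9$ there are nonconstant self-similar profiles \cite{ET}, so the last assertion of Theorem \ref{thm-A} fails. We refer to \cite{QS} for a general account of the subject.

More is known for the power nonlinearity $|u|^{p-1}u$. In the subcritical case Vel\'azquez \cite{Ve} proved that the blow-up set of a nonconstant positive solution has locally finite $(n-1)$-dimensional measure. The result closest to ours is due to Wang, Wei and Wu.

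\begin{thmx}[\cite{WWW}]\label{thm-B}
Let $p>\frac{n+2}{n-2}$ and assume that $\mu=2\frac{p+1}{p-1}$ is not an integer. Let $u$ be a suitable weak solution of $\pa_tu-\Delta u=|u|^{p-1}u$ which satisfies the scale-invariant Morrey estimates and is not constant in space. Then its singular set at the final time is the union of a relatively open $(n-1)$-rectifiable set, on which the blow-up limits are constant in space, and a set of Hausdorff dimension at most $n-[\mu]-1$.
\end{thmx}

For powers, the Morrey estimates follow from the Giga--Kohn monotonicity formula. This argument breaks down for \eqref{eq}. In similarity variables the energy is
\begin{equation}\label{GK}
\int\Big(\frac12|\nabla w|^2-e^w+w\Big)e^{-|y|^2/4}\,dy .
\end{equation}
Even a two-sided bound on \eqref{GK} allows the Dirichlet term to tend to $+\infty$ while the mean of $w$ tends to $-\infty$. This is how these two terms behave when $e^w$ concentrates in codimension two, along solutions of the planar Liouville equation.

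Our aim is to rule out this concentration, and then to describe $\Sigma$ without assuming \eqref{typeI}. All arguments are local, and we work in the following class.

\begin{defn}
A smooth solution $u\ge0$ of \eqref{eq} is called \emph{tempered} if for every compact set $K\subset\Omega$ there is $j\in\N$ such that
\begin{equation}\label{temp}
\int_{T/2}^T(T-t)^j\int_K\big(|\nabla u|^2+e^u\big)\,dx\,dt<\infty .
\end{equation}
\end{defn}

By a \emph{solution of the Dirichlet problem} we mean a classical solution $u\ge0$ of \eqref{eq} in a smooth bounded domain, with $u=0$ on $\pa\Omega\times(0,T)$. Every such solution is tempered (Lemma \ref{lem-temp}), so all the results below apply to it with no further hypothesis.

For $z=(a,\tau)$ and $r>0$ we set
$$Q_r(z)=B_r(a)\times(\tau-r^2,\tau),\qquad L_r(z)=B_r(a)\times(\tau-2r^2,\tau-r^2),$$
$$\bar u_z(r)=\frac1{|L_r(z)|}\int_{L_r(z)}u\,dx\,dt+2\log r .$$
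Our first theorem contains the Morrey estimate, a regularity criterion and the nondegeneracy of blow-up.

\begin{thm}\label{thm-1}
Let $u$ be a tempered solution and let $\KK\subset\Omega\times(T/2,T]$ be compact. There exist $C,r_0>0$, depending on $u$ and $\KK$, such that the following hold for all $z\in\KK$ and $0<r\le r_0$.
\begin{itemize}
\item[(i)] $\displaystyle\int_{L_r(z)}\big(|\nabla u|^2+e^u\big)\,dx\,dt\le Cr^n$.
\item[(ii)] If $\bar u_z(r)\le-C$, then $e^u\le r^{-2}$ in $Q_r(z)$.
\item[(iii)] If $z=(a,T)$ with $a\in\Sigma$, then
$$u(x,t)\ge-\log\big(|x-a|^2+T-t\big)-C\quad\text{in }Q_{r_0}(z).$$
\end{itemize}
\end{thm}

By (i), (ii) and Jensen's inequality, $\bar u_{(a,T)}(r)$ stays bounded as $r\to0$ at every $a\in\Sigma$. Thus blow-up is always of type I in the mean. Integrating (iii) gives the blow-up of the critical norm, with a rate (compare \cite{MT} for powers).

\begin{cor}\label{cor}
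Let $u$ be a tempered solution and $a\in\Sigma$. For every ball $B\subset\Omega$ centered at $a$,
$$\liminf_{t\to T}\frac1{|\log(T-t)|}\int_Be^{\frac n2u(x,t)}\,dx>0 .$$
\end{cor}

Next we show that the last assertion of Theorem \ref{thm-A} remains true in all dimensions, outside a set of codimension three.

\begin{thm}\label{thm-2}
Let $u$ be a tempered solution. There is a set $\Sigma_*\subset\Sigma$, closed in $\Omega$, which has Hausdorff dimension at most $n-3$, is discrete if $n=3$, and has the following properties. For every compact set $K\subset\Omega\setminus\Sigma_*$, as $t\to T$,
\begin{itemize}
\item[(i)] $\sup_K\sqrt{T-t}\,|\nabla u(\cdot,t)|\to0$ and $\sup_K(T-t)e^{u(\cdot,t)}\le1+o(1)$;
\item[(ii)] $u(a+y\sqrt{T-t},t)+\log(T-t)\to0$, uniformly for $a\in K\cap\Sigma$ and $y$ in bounded sets.
\end{itemize}
\end{thm}

For the Dirichlet problem in a convex domain, $\Sigma$ is compact \cite{FM}. Hence for the ignition model in a convex body in $\R^3$ the set $\Sigma_*$ is finite.

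Concerning the size of the whole blow-up set we have the following.

\begin{thm}\label{thm-3}
Let $u$ be a tempered solution. Then either $\Sigma$ has Hausdorff dimension at most $n-1$, or $\Sigma=\Omega$. The second case does not occur for solutions of the Dirichlet problem.
\end{thm}

These results are sharp in the class of tempered solutions. For $3\le k\le9$, Eberly and Troy \cite{ET} found profiles $W$ on $\R^k$ with $W(y)=-2\log(1+|y|)+O(1)$ such that
$$u(x,t)=W\Big(\frac{x'}{\sqrt{T-t}}\Big)-\log(T-t),\qquad x=(x',x'')\in\R^k\times\R^{n-k},$$
solves \eqref{eq}. For small $T$ this is a tempered solution near the origin, and $\Sigma_*=\{x'=0\}$. The choice $k=3$ shows that the dimension $n-3$ and the bound in Theorem \ref{thm-1}(iii) are optimal. The choice $k=n\le9$ does the same for Corollary \ref{cor}. Solutions depending on one space variable blow up on hyperplanes, and $-\log(T-t)$ blows up everywhere.

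The main new step is Proposition \ref{prop-mass}. We use the dissipation in the monotonicity formula to show that the Gaussian mean of $w$ needs a long time to recover from a very negative value. Applied at all nearby centers at once, this forces almost all the mass of $e^u$ to lie where $u$ is much larger than the Dirichlet energy. An $L\log L$ bound then shows that the mass is small. That bound, and its use to obtain the compactness of $e^u$ in $L^1$, are parabolic versions of arguments of Da Lio and Hyder \cite{DH}.

The remaining tools are adapted from the power case. Lemma \ref{lem-ancient} follows the scheme of Merle and Zaag \cite{MZ} (see also \cite{FK}). Deducing the stability of ODE blow-up from such a Liouville theorem, and combining it with dimension reduction, is the strategy of \cite{WWW}. In Section \ref{sec-4} we locate $\Sigma$ by linearizing, as in \cite{Ve}, and we use Poon's frequency function \cite{Po}.

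We close with the questions that are not answered here. We do not prove \eqref{typeI} near $\Sigma_*$, even for $n=3$. We do not show that $\Sigma$ has locally finite $(n-1)$-dimensional measure, and we say nothing about blow-up on $\pa\Omega$.

\section{Morrey estimates and proof of Theorem \ref{thm-1}}\label{sec-2}

From now on $u$ is a tempered solution. Let $G_\sigma(x)=(4\pi\sigma)^{-n/2}e^{-|x|^2/4\sigma}$, $d\gamma=G_1(y)\,dy$ and $\LL=\Delta-\frac y2\cdot\nabla$. The operator $-\LL$ is self-adjoint in $L^2(\gamma)$, with spectrum $\{0,\frac12,1,\dots\}$. We write $\|\cdot\|$ for the norm of $L^2(\gamma)$.

Fix an open set $U\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $U$. Let $\KK\subset U\times(T/2,T]$ be compact. For $z=(a,\tau)\in\KK$ we set
$$w(y,s)=u(a+e^{-s/2}y,\tau-e^{-s})-s,\qquad\psi(y,s)=\chi^2(a+e^{-s/2}y),$$
so that
\begin{equation}\label{eq-w}
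w_s=\LL w+e^w-1 .
\end{equation}
We introduce the following functions of $s$:
$$m=\int w\psi\,d\gamma,\quad M=\int e^w\psi\,d\gamma,\quad D=\int|\nabla w|^2\psi\,d\gamma,\quad I=\int w_s^2\psi\,d\gamma,$$
$$E=\tfrac12D-M+m,\qquad q=1+|m|.$$
A subscript indicates the center when needed, and $r$ and $s$ are always related by $r=e^{-s/2}$.

The statements of this section hold for all $z\in\KK$ and $s\ge s_0$. The constants $s_0,c,C$ depend on $u,\chi,\KK$ and on the indicated parameters, and may change from line to line. Since $\KK$ is arbitrary, each statement, once proved, can also be used for centers in a neighborhood of $\KK$ in $U\times(T/2,T]$.

The key to Theorem \ref{thm-1} is the following estimate.

\begin{prop}\label{prop-mass}
For every $A\ge1$ and $s\ge s_0(A)$,
$$r^{-n}\int_{\tau-r^2}^{\tau-r^2/4}\int_{B_{Ar}(a)}e^u\,dx\,dt\le C_A\,q_z(s)^{-1/2}.$$
\end{prop}

Before proving it we collect some consequences of the monotonicity formula.

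\subsection{Monotonicity formula}

We denote by $R=R_z(s)$ any nonnegative function such that $\int_s^\infty R\le Ce^{-s}$. For fixed $\delta>0$,
$$\int_{\{|y|\ge\delta e^{s/2}\}\cap\supp\psi}\big(1+w^2+|\nabla w|^2+e^w\big)\,d\gamma$$
is such a function. Indeed, as $u^2\le2e^u$, it is at most
$$Ce^{-ce^s}\int_{\supp\chi}\big(|\nabla u|^2+e^u\big)(x,t)\,dx,\qquad t=\tau-e^{-s},$$
and we can use \eqref{temp} because $e^{-s}\le T-t$.

For some $\delta>0$ we have $\psi=1$ on $\{|y|\le\delta e^{s/2}\}$. Also $|\psi_s|\le C$ and $|\nabla\psi|^2\le Ce^{-s}\psi$. Setting $p=\int w_s\psi\,d\gamma$ and integrating by parts in \eqref{eq-w}, we get
\begin{equation}\label{m-prime}
m'=p+O(R),\qquad p=M-1+O(R),\qquad p^2\le I,
\end{equation}
and the localized Giga--Kohn formula
\begin{equation}\label{mono}
E'=-I-\int w_s\nabla w\cdot\nabla\psi\,d\gamma+O(R)\le-(1-e^{-s})I+R .
\end{equation}
As $u$ is smooth before time $T$, $E(s_0)$ is bounded uniformly in $z\in\KK$. Hence $E\le C$. The Gaussian Poincar\'e inequality gives
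\begin{equation}\label{poinc}
\|\psi w-m\|^2\le4D+R .
\end{equation}
If $\tau<T$, then $m(s)+s\to u(z)$ as $s\to\infty$, so \eqref{m-prime} yields
\begin{equation}\label{repr}
u(z)=m_z(s)+s+\int_s^\infty M_z+O(1).
\end{equation}

\begin{lem}\label{lem-basic}
We have
\begin{align}
m(s)&\le Ce^{-s},\label{m-upper}\\
\int_{s_0}^sI&\le Cq(s),\label{diss}\\
|m(s+\ell)-m(s)|&\le C\sqrt{(1+\ell)\,q(s+\ell)}\quad\text{for every }\ell\ge0.\label{slow}
\end{align}
Moreover, for $k\ge1$ and $s\ge s_0+k$,
\begin{equation}\label{window}
\sup_{|s'-s|\le k}|m(s')-m(s)|\le C_k\sqrt{q(s)},\qquad\int_{s-k}^{s+k}(D+M+I)\le C_kq(s).
\end{equation}
\end{lem}

\begin{proof}
{\bf 1.} By convexity, $e^m\le\int e^{\psi w}d\gamma\le M+\int(1-\psi)\,d\gamma$. Thus $m'\ge e^m-1-R$, and $\tilde m=m-\int_s^\infty R$ satisfies $\tilde m'\ge e^{\tilde m}-1$. Since $\tilde m$ is finite for all $s$, it cannot be positive. This proves \eqref{m-upper}.

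{\bf 2.} We claim that $Y=m-E=M-\frac12D$ is bounded from above. By \eqref{m-prime} and \eqref{mono},
$$Y'\ge p+\tfrac12p^2-R,\qquad p\ge Y-1-R.$$
Using $\frac12p^2\ge(Y-2)p-\frac12(Y-2)^2$, we find that wherever $Y\ge2$,
$$Y'\ge\tfrac12Y^2-1-RY\ge\tfrac14Y^2-RY .$$
If $Y(s_1)>2\exp\int_{s_0}^\infty R$ for some $s_1$, then $Y$ stays above $2$ afterwards and $Y\exp\int_{s_1}^sR$ blows up in finite time. This is impossible, and the claim follows.

So $E\ge m-C$, and \eqref{mono} gives \eqref{diss}. Then \eqref{slow} follows from \eqref{m-prime} and the Cauchy--Schwarz inequality.

{\bf 3.} For $\ell\le k$, \eqref{slow} implies $q(s+\ell)\le C_kq(s)$, and hence the first part of \eqref{window}. The second part follows from \eqref{m-prime}, \eqref{diss} and the bound $D\le2M+2q+C$, which comes from $E\le C$.
\end{proof}

Next we compare different centers.

\begin{lem}\label{lem-center}
Let $A\ge1$ and $s\ge s_0(A)$. If $\zeta=(b,\theta)$ satisfies $\theta\le T$, $|b-a|\le Ar$ and $|\theta-\tau|\le Ar^2$, then
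$$|m_\zeta(s)-m_z(s)|\le C_A\sqrt{q_z(s)} .$$
\end{lem}

\begin{proof}
By \eqref{poinc} and \eqref{window} there is $\sigma\in[2Ar^2,4Ar^2]$ such that the function $f=\chi^2\,(u(\cdot,\tau-\sigma)+\log\sigma)$ satisfies
$$\int|f-m_z(-\log\sigma)|^2\,G_\sigma(x-a)\,dx\le C_Aq_z(s).$$
Let $\sigma'=\sigma+\theta-\tau\in[\frac12\sigma,\frac32\sigma]$. Then
$$\int\frac{G_{\sigma'}(x-b)^2}{G_\sigma(x-a)}\,dx\le C_A,\qquad m_\zeta(-\log\sigma')=\int f\,G_{\sigma'}(x-b)\,dx+O(1).$$
By the Cauchy--Schwarz inequality, $|m_\zeta(-\log\sigma')-m_z(-\log\sigma)|\le C_A\sqrt{q_z(s)}$. We conclude by applying \eqref{window} at both centers.
\end{proof}

\subsection{The mass estimate}

\noindent{\bf Proof of Proposition \ref{prop-mass}.}
The constants in this proof may depend on $A$. Let $\Lambda=q_z(s)$ and
$$v(x,t)=u(a+rx,\tau+r^2t)+2\log r,$$
$$P=B_A\times(-1,-\tfrac14),\qquad P'=B_{2A}\times(-2,-\tfrac18).$$
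We have to show that $\int_Pe^v\le C\Lambda^{-1/2}$. By \eqref{window}, $\int_{P'}(|\nabla v|^2+e^v)\le C\Lambda$. In particular we may assume that $\Lambda$ is large.

{\bf 1.} As in \cite[Lemma 2.5]{DH}, we test the equation with $v^+\varphi^2$, where $\varphi\in C_c^\infty(P')$ equals $1$ on $P$. Since $(v^+)^2\le2e^v$, this gives
\begin{equation}\label{LlogL}
\begin{aligned}
\int_Pv^+e^v&\le\int\Big(\varphi^2|\nabla v^+|^2+2\varphi v^+\nabla v^+\cdot\nabla\varphi-(v^+)^2\varphi\,\pa_t\varphi\Big)\\
&\le C\int_{P'}\big(|\nabla v|^2+e^v\big)\le C\Lambda .
\end{aligned}
\end{equation}

{\bf 2.} Let $(x,t)\in P$ and $\zeta=(a+rx,\tau+r^2t)$. By Lemma \ref{lem-center}, $q_\zeta(s)\ge\Lambda/2$. It follows that
$$q_\zeta(s+\ell)>3\Lambda^{1/4}\quad\text{for }0\le\ell\le2\Lambda^{3/2},$$
since otherwise \eqref{slow} would give $q_\zeta(s)\le3\Lambda^{1/4}+C\Lambda^{7/8}$. By \eqref{m-upper}, $m_\zeta(s+\ell)$ is then negative, and \eqref{repr} yields
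\begin{equation}\label{v-upper}
v(x,t)\le\ell-2\Lambda^{1/4}+V_\ell(x,t),\qquad V_\ell(x,t):=\int_{s+\ell}^\infty M_\zeta .
\end{equation}

{\bf 3.} With $g(x,t)=\chi^2(a+rx)e^{v(x,t)}$ we can write
$$V_\ell(x,t)=\int_0^{e^{-\ell}}\int G_\sigma(x-x')\,g(x',t-\sigma)\,dx'\,d\sigma .$$
For $\sigma\le\frac18$ and $-2\le t'\le-\frac14$,
$$\int_{B_A}G_\sigma(x-x')\,dx\le Ce^{-|x'|^2}\le CG_{-t'}(x').$$
Hence Fubini's theorem and \eqref{window} give, for $\ell\ge3$,
\begin{equation}\label{V-L1}
\int_PV_\ell\le Ce^{-\ell}\int_{s-1}^{s+2}M_z\le C\Lambda e^{-\ell}.
\end{equation}

{\bf 4.} Let $k$ be an integer with $-\Lambda^{1/4}\le k\le\Lambda^{3/2}$, and take $\ell=k+2\Lambda^{1/4}-1$. By \eqref{v-upper} we have $V_\ell>1$ on $P\cap\{v>k\}$. So \eqref{V-L1} implies
$$|P\cap\{v>k\}|\le C\Lambda e^{-k-2\Lambda^{1/4}}.$$
We sum over these $k$, and use \eqref{LlogL} on the set $\{v>\Lambda^{3/2}\}$:
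$$\int_Pe^v\le Ce^{-\Lambda^{1/4}}+C\Lambda^{5/2}e^{-2\Lambda^{1/4}}+\Lambda^{-3/2}\int_Pv^+e^v\le C\Lambda^{-1/2}.$$
This proves the proposition.\hfill$\square$

\medskip

In particular, the left-hand side in Proposition \ref{prop-mass} is bounded whatever the value of $q$. We apply this with $A=1$ to a lattice of balls of radius $r$ covering a fixed small ball around $a$. The rest of $\supp\chi$ contributes a term of type $R$. Summing against the Gaussian weight, we obtain
\begin{equation}\label{tail}
\int_s^{s+1}\int_{|y|\ge A}e^w\psi\,d\gamma\,ds'\le Ce^{-cA^2}+Ce^{-s}\quad\text{for every }A\ge0,
\end{equation}
with $s_0,c,C$ independent of $A$. We record two consequences.

First, there is $\Lambda_1$ such that
\begin{equation}\label{trap}
q_z(s)\ge\Lambda_1\quad\Longrightarrow\quad m_z(s')\le m_z(s)+1\ \text{ for all }s'\ge s.
\end{equation}
Indeed, $\int_s^{s+1}M\le C_Aq(s)^{-1/2}+Ce^{-cA^2}+Ce^{-s}$. Choosing first $A$, and then $s_0$ and $\Lambda_1$ large, we make this at most $\frac14$. By \eqref{m-prime} we get $m\le m(s)+1$ on $[s,s+1]$ and $m(s+1)\le m(s)$. As $m(s)<0$, the argument can be iterated.

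Second,
\begin{equation}\label{finite}
e^u\le4r^{-2}\ \text{ in }Q_r(z)\quad\Longrightarrow\quad\int_s^\infty M_z\le C.
\end{equation}
Indeed, on the interval $[s+j,s+j+1]$ we have $e^w\le4e^{-j}$ for $|y|<e^{j/2}$. We use \eqref{tail} for $|y|\ge e^{j/2}$ and sum over $j\ge0$.

\begin{prop}\label{prop-reg}
There is $\Lambda_0$ such that $q_z(s)\ge\Lambda_0$ implies $e^u\le r^{-2}$ in $Q_r(z)$.
\end{prop}

\begin{proof}
For large $\Lambda_0$, Lemma \ref{lem-center} and \eqref{trap} give
\begin{equation}\label{low}
m_\zeta(s')\le2-\tfrac12\Lambda_0\quad\text{for all }\zeta\in Q_{3r}(z)\text{ and }s'\ge s.
\end{equation}
Set $\lambda=e^{-u/2}$, and assume by contradiction that $\lambda(\zeta_0)<r$ for some $\zeta_0\in Q_r(z)$. We use the doubling argument of \cite{PQS}. As long as possible, choose $\zeta_{i+1}\in Q_{\lambda(\zeta_i)}(\zeta_i)$ with $\lambda(\zeta_{i+1})<\frac12\lambda(\zeta_i)$. These points lie in $Q_{3r}(z)$ and are earlier than $\zeta_0$, so $u$ is bounded along them and the process stops.

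We obtain $\zeta\in Q_{3r}(z)$ with $\lambda(\zeta)<r$ and $e^u\le4\lambda(\zeta)^{-2}$ in $Q_{\lambda(\zeta)}(\zeta)$. The radius $\lambda(\zeta)$ corresponds to $s'=u(\zeta)\geq s$. By \eqref{finite} and \eqref{repr}, $m_\zeta(s')\ge-C$. This contradicts \eqref{low} if $\Lambda_0$ is large.
\end{proof}

In particular, for $z=(a,T)\in\KK$ with $a\in\Sigma$, Proposition \ref{prop-reg} and \eqref{diss} give
\begin{equation}\label{at-Sigma}
q_z(s)<\Lambda_0\ \text{ for all }s\ge s_0,\qquad\int_{s_0}^\infty I_z\le C.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm-1}.}
We first show that $E-m\le C$ for all $z\in\KK$ and $s\ge s_0$. This is clear up to the first time $s_1\ge s_0$, if there is one, at which $q\ge\Lambda_0$. By Proposition \ref{prop-reg} and \eqref{finite}, $\int_{s_1}^\infty M\le C$. Moreover $I\ge p^2\ge-2p-1\ge1-2M-R$, so
$$(E-m)'\le(1-e^{-s})(2M-1)-(M-1)+R\le M+R .$$
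Thus the bound persists after $s_1$. It means that $D\le2M+C$, and \eqref{tail} with $A=0$ yields
\begin{equation}\label{morrey}
\int_s^{s+1}(D+M)\le C .
\end{equation}
This proves (i).

By \eqref{morrey}, \eqref{poinc} and \eqref{m-prime} we have $|\bar u_z(r)-m_z(s)|\le C$. So (ii) follows from Proposition \ref{prop-reg}.

For (iii), let $\zeta=(x,t)$ and $r^2=|x-a|^2+T-t$. By \eqref{at-Sigma} and Lemma \ref{lem-center}, $m_\zeta(s)\ge-C$. Then \eqref{repr} gives $u(\zeta)\ge s-C$.\hfill$\square$

\section{Proof of Theorem \ref{thm-2}}\label{sec-3}

Let $\Oo$ be the set of points of $\Omega$ having a neighborhood on which $\sqrt{T-t}\,|\nabla u|\to0$ uniformly as $t\to T$. This set is open, and it contains $\Omega\setminus\Sigma$ by interior estimates. We shall prove the theorem with $\Sigma_*=\Omega\setminus\Oo$.

\subsection{Blow-up sequences}

We write $\R^{n+1}_-=\R^n\times(-\infty,0)$. A \emph{blow-up sequence} is a sequence
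$$u_k(x,t)=u(a_k+r_kx,T+r_k^2t)+2\log r_k,$$
where $r_k\to0$ and the centers $a_k$ converge to a point of $\Omega$. We use the notation of Section \ref{sec-2}, with $U$ containing this point.

\begin{lem}\label{lem-comp}
Up to a subsequence, a blow-up sequence satisfies one of the following.
\begin{itemize}
\item[(i)] (vanishing) $u_k\to-\infty$, and $\nabla u_k$ converges to a solution of the heat equation, locally uniformly in $\R^{n+1}_-$.
\item[(ii)] (compactness) $u_k\to v$ in $L^2_{loc}$ and weakly in $H^1_{loc}(\R^{n+1}_-)$, and $e^{u_k}\to e^v$ in $L^1_{loc}$, where $v$ is a weak solution of $\pa_tv-\Delta v=e^v$.
\end{itemize}
If $a_k\in\Sigma$, then (ii) holds. In case (ii), for every $b\in\R^n$,
\begin{equation}\label{jensen}
\int v(x,t)\,G_{-t}(x-b)\,dx+\log(-t)\le0\quad\text{for a.e. }t<0 .
\end{equation}
If moreover $v$ is bounded from above in $Q_\rho(\xi)$ for some $\xi\in\R^{n+1}_-$, then $u_k\to v$ and $\nabla u_k\to\nabla v$ uniformly in $Q_{\rho/2}(\xi)$.
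\end{lem}

\begin{proof}
Let $c_k=m_{(a_k,T)}(-2\log r_k)$. This sequence is bounded from above by \eqref{m-upper}, and it is bounded if $a_k\in\Sigma$, by \eqref{at-Sigma}. By \eqref{morrey}, \eqref{poinc} and \eqref{m-prime}, $u_k-c_k$ is bounded in $L^2_{loc}$.

Suppose that $c_k\to-\infty$. For every $A$, Theorem \ref{thm-1}(ii) with radius $Ar_k$ gives $e^{u_k}\le A^{-2}$ in $Q_A(0,0)$ for large $k$. Then (i) follows from interior estimates for $u_k-c_k$.

Suppose that $c_k$ is bounded. By \eqref{window}, $u_k$ is bounded in $H^1_{loc}$ and $e^{u_k}$ is bounded in $L^1_{loc}$. As in \eqref{LlogL}, $u_k^+e^{u_k}$ is bounded in $L^1_{loc}$. So $e^{u_k}$ is equi-integrable, and (ii) follows.

To obtain \eqref{jensen}, we integrate \eqref{m-upper} with center $(a_k+r_kb,T)$ over an arbitrary bounded interval of rescaled times, and let $k\to\infty$. The Gaussian tails are uniformly small, because $\|\psi w\|^2$ has a bounded integral over this interval by Lemma \ref{lem-center}, \eqref{poinc} and \eqref{window}.

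Finally, let $v$ be bounded from above in $Q_\rho(\xi)$. Then $\bar v_\eta(r)\to-\infty$ as $r\to0$, uniformly for $\eta\in Q_{3\rho/4}(\xi)$. Hence, for a fixed small $r$ and all large $k$, Theorem \ref{thm-1}(ii) gives $e^{u_k}\le r^{-2}$ in $Q_{3\rho/4}(\xi)$. We conclude by interior estimates.
\end{proof}

We say that $v$ is \emph{self-similar} if $2t\,\pa_tv+x\cdot\nabla v+2=0$. The next lemma rests on the Pohozaev identity of \cite{GK1}, written for $e^u$.

\begin{lem}\label{lem-2d}
Let $v$ be a limit as in Lemma \ref{lem-comp}(ii). If $v$ is self-similar and invariant under translations along an $(n-2)$-dimensional subspace, then $v=-\log(-t)$.
\end{lem}

\begin{proof}
We have $v=W(x'/\sqrt{-t})-\log(-t)$, where $W\in H^1_{loc}(\R^2)$ solves $\LL W+e^W-1=0$. By Trudinger's inequality $e^W\in L^2_{loc}$, so $W$ is smooth. Theorem \ref{thm-1}(i) passes to the limit and shows that $\int_{B_A}(|\nabla W|^2+e^W)$ grows at most polynomially in $A$. This justifies the following integrations by parts.

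Let $g=2-\frac12|y|^2$, so that $\int y\cdot\nabla f\,d\gamma=-\int gf\,d\gamma$ on $\R^2$. Multiplying the equation by $y\cdot\nabla W$ and by $g$, we get
\begin{align*}
\int\Big(\frac g2-1\Big)|\nabla W|^2\,d\gamma-\int\big(ge^W+y\cdot\nabla W\big)\,d\gamma&=0,\\
\int\big(ge^W+y\cdot\nabla W\big)\,d\gamma&=0 .
\end{align*}
Hence $\int|y|^2|\nabla W|^2d\gamma=0$, and $W=0$.
\end{proof}

\subsection{Stability of ODE blow-up}

We need a Liouville theorem for ancient solutions.

\begin{lem}\label{lem-ancient}
There is $\ve=\ve(n)>0$ with the following property. Let $w$ be a smooth solution of \eqref{eq-w} in $\R^n\times(-\infty,0)$ such that $|\nabla w|\le\ve$ and
\begin{equation}\label{constraint}
\int w(y+b,s)\,d\gamma(y)\le0\quad\text{for all }b\in\R^n,\ s<0 .
\end{equation}
Then $\nabla w\equiv0$.
\end{lem}

\begin{proof}
In this proof $c,C$ depend only on $n$. By \eqref{constraint}, $w\le C\ve$. Interior estimates for the equation of $\nabla w$, applied in the original variables, give $|\nabla^jw|\le C\ve$ for $1\le j\le5$. We set
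$$m=\int w\,d\gamma,\quad\beta=\int\nabla w\,d\gamma,\quad H=\int\nabla^2w\,d\gamma,$$
$$X=|\beta|+|H|,\quad Z=\|\nabla^3w\|,\quad N=X+Z\le C\ve .$$
These functions are locally Lipschitz, and differential inequalities are understood almost everywhere. By the Poincar\'e inequality,
\begin{equation}\label{expand}
w=m+\beta\cdot y+\tfrac12\,y\cdot Hy-\tr H+w_3,\qquad\|w_3\|+\|\nabla w_3\|+\|\nabla^2w_3\|\le CZ .
\end{equation}

{\bf 1.} We have $m\le0$ and
\begin{equation}\label{m-ode}
m'=\int(e^w-1)\,d\gamma=e^m-1+O(N^2).
\end{equation}
Thus $m'\le-\ve/4$ wherever $m\le-\ve$. So there is $s_1$ such that $|m|\le\ve$ for $s\le s_1$. For these $s$,
$$\|e^w-1\|\le C(|m|+N)\le C\ve .$$
Differentiating \eqref{eq-w}, we find
$$\beta'=\tfrac12\beta+\int(e^w-1)\nabla w\,d\gamma,\qquad H'=\int\big((e^w-1)\nabla^2w+e^w\nabla w\otimes\nabla w\big)\,d\gamma,$$
$$\pa_s\nabla^3w=\LL\nabla^3w+\big(e^w-\tfrac32\big)\nabla^3w+O\big(|\nabla w||\nabla^2w|+|\nabla w|^3\big).$$
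Therefore, for $s\le s_1$ and some $C_1=C_1(n)$,
$$-C_1\ve N\le X'\le\tfrac12X+C_1\ve N,\qquad Z'\le-\tfrac12Z+C_1\ve N .$$
If $8C_1\ve\le1$, the bounded function $F=Z-8C_1\ve X$ satisfies $F'\le-\frac14F$ on $(-\infty,s_1]$. Hence $F\le0$, and so
\begin{equation}\label{Z-small}
Z\le C\ve N\quad\text{for }s\le s_1.
\end{equation}

{\bf 2.} Since $\|\nabla w\|'\le\|\nabla w\|$, it suffices to prove that $N=0$ on $(-\infty,s_1]$. Assume not. Decreasing $s_1$, we may suppose that $N(s_1)>0$. As $N'\le\frac23N$, we have
$$N(s')\le e^{\frac23(s'-s)}N(s)\quad\text{for }s\le s'\le s_1.$$
By \eqref{m-ode}, $|m|'\ge\frac56|m|-C\ve N$. Integrating from $s$ to $s_1$ gives
$$|m(s)|\le e^{\frac56(s-s_1)}+C\ve N(s).$$
Since $N(s)\ge e^{\frac23(s-s_1)}N(s_1)$, there is $s_2\le s_1$ such that
\begin{equation}\label{m-small}
N>0\quad\text{and}\quad|m|+|m'|\le C\ve N\quad\text{for }s\le s_2 .
\end{equation}

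{\bf 3.} Let $s\le s_2$. We insert \eqref{expand} in \eqref{constraint} and use \eqref{Z-small} and \eqref{m-small}. This gives
$$\beta\cdot b+\tfrac12\,b\cdot Hb\le C\ve N\quad\text{for }|b|\le1 .$$
Taking $b$ of length $\sqrt\ve$ in the direction of $\beta$, we get $|\beta|\le C\sqrt\ve N$. So $|H|\ge N/2$. Adding the inequalities for $b$ and $-b$, we see that all eigenvalues of $H$ are at most $C\ve N$. Hence $\alpha:=\tr H\le-N/4$.

On the other hand,
$$\alpha'=m'\alpha+\int(e^w-1)\Delta w_3\,d\gamma+\int e^w|\nabla w|^2\,d\gamma .$$
The first two terms are $O(\ve N^2)$. Since $e^w\ge\frac12$ in $B_1$, the last one is at least $cN^2$ by \eqref{expand}. For small $\ve$ we obtain $\alpha'\ge c\alpha^2$. Thus the positive function $-1/\alpha$ has derivative at least $c$ on all of $(-\infty,s_2]$, a contradiction.
\end{proof}

\begin{lem}\label{lem-gap}
Let $(v_k)$ be a blow-up sequence. Assume that on each compact subset of $\R^n\times(-\infty,-1)$ we have $\sqrt{-t}\,|\nabla v_k|\le\ve$ for large $k$, with $\ve$ as in Lemma \ref{lem-ancient}. Then $\nabla v_k(0,-1)\to0$.
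\end{lem}

\begin{proof}
It suffices to consider a subsequence as in Lemma \ref{lem-comp}. In the vanishing case, the limit of $\nabla v_k$ solves the heat equation and is bounded by $\ve/\sqrt{-t}$ for $t\le-1$. By the maximum principle it is zero there.

In the compactness case, the gradient bound and \eqref{jensen} give $v\le-\log(-t)+C$ for $t<-1$. So $v$ is smooth there, and Lemma \ref{lem-ancient} shows that $\nabla v=0$ for $t<-1$. We conclude by the last assertion of Lemma \ref{lem-comp} with $\xi=(0,-1)$.
\end{proof}

\begin{prop}\label{prop-stab}
If a blow-up sequence $(u_k)$ converges to $-\log(-t)$ in $L^2_{loc}$, then its centers $a_k$ belong to $\Oo$ for large $k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-comp}, $\nabla u_k\to0$ locally uniformly in $\R^{n+1}_-$.

\smallskip
{\bf Claim:} For large $k$ we have $\sqrt{-t}\,|\nabla u_k|<\ve$ in
$$\mathcal D=\{(x,t):-1\le t<0,\ |x|\le1+|t|^{1/4}\}.$$

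Otherwise, along a subsequence, there are points $(x_k,t_k)\in\mathcal D$ at which $\sqrt{-t}\,|\nabla u_k|=\ve$. We choose $t_k$ minimal. Necessarily $t_k\to0$. The functions
$$v_k(x,t)=u_k\big(x_k+|t_k|^{1/2}x,|t_k|t\big)+\log|t_k|$$
form a blow-up sequence with $|\nabla v_k(0,-1)|=\ve$. If $(x,t)$ lies in a compact subset of $\R^n\times(-\infty,-1)$, then for large $k$
$$\big|x_k+|t_k|^{1/2}x\big|\le1+|t_k|^{1/4}+C|t_k|^{1/2}\le1+|t_kt|^{1/4}.$$
So the corresponding point belongs to $\mathcal D$ and is earlier than $t_k$. Hence $\sqrt{-t}\,|\nabla v_k(x,t)|\le\ve$. This contradicts Lemma \ref{lem-gap} and proves the Claim.

\smallskip
Now fix a large $k$. By the Claim, $\sqrt{T-t}\,|\nabla u|<\ve$ in $Q_{r_k}(a_k,T)$. So Lemma \ref{lem-gap} applies to every blow-up sequence with centers in $B_{r_k/2}(a_k)$. This means that $\sqrt{T-t}\,|\nabla u|\to0$ uniformly in that ball.
\end{proof}

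\subsection{Dimension reduction}

A \emph{tangent set} of a closed set $S$ at $b\in S$ is a limit, in the local Hausdorff sense, of $(S-b)/\rho_j$ with $\rho_j\to0$. We recall the fact behind Federer's dimension reduction (see \cite{Fe} or \cite[Theorem 3.6 and Appendix A]{Si}). For $d>0$,
\begin{equation}\label{federer}
\text{at $\HH^d$-a.e. $b\in S$ there is a tangent set $S'$ with $\HH^d(S')>0$.}
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm-2}.}
{\bf 1.} Let $K\subset\Oo$ be compact. The gradient estimate in (i) holds by the definition of $\Oo$. Consider a blow-up sequence with centers in $K$. In the compactness case its limit $v$ does not depend on $x$. So $v\le-\log(-t)$ by \eqref{jensen}, and the convergence is locally uniform. In both cases $\limsup u_k(0,-1)\le0$, which proves (i).

If the centers lie in $K\cap\Sigma$, then also $v\ge-\log(-t)-C$ by Theorem \ref{thm-1}(iii). As $v'=e^v$, this forces $v=-\log(-t)$, which proves (ii).

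{\bf 2.} Fix $a\in\Sigma_*$. We call $(v,S)$ a \emph{limit pair} if there is a blow-up sequence with centers $a_k\in\Sigma_*$, $a_k\to a$, such that $u_k\to v$ in $L^2_{loc}$ and $(\Sigma_*-a_k)/r_k\to S$ in the local Hausdorff sense. By Lemma \ref{lem-2d} and Proposition \ref{prop-stab},
\begin{equation}\label{no-pair}
\begin{gathered}
\text{there is no limit pair in which $v$ is self-similar}\\
\text{and invariant along an $(n-2)$-dimensional subspace.}
\end{gathered}
\end{equation}

By \eqref{at-Sigma}, the functions $v$ that occur in limit pairs are uniformly bounded in $H^1_{loc}$, and $v$ is self-similar if $a_k=a$ for all $k$. By \eqref{at-Sigma} and lower semicontinuity, every limit pair satisfies
\begin{equation}\label{diss-limit}
\int_{-\infty}^0\int\big|2t\,\pa_tv+(x-b)\cdot\nabla v+2\big|^2G_{-t}(x-b)\,dx\,\frac{dt}{|t|}\le C\quad\text{for }b\in S .
\end{equation}

Let $(v,S)$ be a limit pair with $v$ self-similar. Let $b\in S$ and $\rho_j\to0$, and set
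$$v_j(x,t)=v(b+\rho_jx,\rho_j^2t)+2\log\rho_j,\qquad S_j=(S-b)/\rho_j .$$
These are limit pairs. By Lemma \ref{lem-comp} and a diagonal argument, a subsequence converges to a limit pair $(v',S')$. By \eqref{diss-limit}, $v'$ is self-similar. It inherits the translation invariances of $v$. Moreover, the self-similarity of $v$ gives
$$b\cdot\nabla v_j=-\rho_j\big(2t\,\pa_tv_j+x\cdot\nabla v_j+2\big)\to0\quad\text{in }L^2_{loc},$$
so $v'$ is also invariant in the direction $b$.

{\bf 3.} Assume that $\HH^d(\Sigma_*)>0$ for some $d>n-3$. By \eqref{federer}, for a suitable $a$ there is a limit pair with $v$ self-similar and $\HH^d(S)>0$. Suppose that $v$ is invariant along a subspace $\Pi$ with $0\le\dim\Pi\le n-3$. Then $\HH^d(\Pi)=0$, so we can apply \eqref{federer} at a point $b\in S\setminus\Pi$. Step 2 gives a limit pair with $\HH^d(S')>0$, in which $v'$ is self-similar and invariant along $\Pi+\R b$. After $n-2$ steps we contradict \eqref{no-pair}.

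Finally, let $n=3$, and assume that $b_k\in\Sigma_*\setminus\{a\}$ converge to $a\in\Sigma_*$. Taking $a_k=a$ and $r_k=|b_k-a|$, we get a limit pair with $v$ self-similar, in which $S$ contains a unit vector $b$. One application of Step 2 contradicts \eqref{no-pair}. Hence $\Sigma_*$ is discrete.\hfill$\square$

\section{Proof of Theorem \ref{thm-3}}\label{sec-4}

By Theorem \ref{thm-2} it remains to study $\Sigma\cap\Oo$. Fix a ball $B_{4\delta}(a_0)\Subset\Oo$ and $\eta\in C_c^\infty(B_{3\delta}(a_0))$ with $\eta=1$ in $B_{2\delta}(a_0)$. For $a\in\Sigma\cap B_\delta(a_0)$ let $w=w_{(a,T)}$ and
$$\phi_a(y,s)=\eta(a+e^{-s/2}y)\nabla w(y,s),\qquad h_a(s)=\|\phi_a(\cdot,s)\| .$$
We omit the subscript when the center is fixed. Differentiating \eqref{eq-w}, we get
\begin{equation}\label{eq-phi}
\phi_s=\LL\phi+\tfrac12\phi+V\phi+g .
\end{equation}
Here $V=e^w-1$ where $a+e^{-s/2}y\in B_{3\delta}(a_0)$, and $V=0$ elsewhere. The term $g$ contains the first and second $y$-derivatives of the cutoff.

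By Theorem \ref{thm-2}, as $s\to\infty$ and uniformly in $a$,
\begin{equation}\label{V-small}
h\to0,\qquad-1\le V\le o(1),\qquad V\to0\ \text{ locally uniformly}.
\end{equation}
By Theorem \ref{thm-2}(i) and interior estimates, $|\nabla w|+|\nabla^2w|\le C$ on the support of the cutoff. So $g$ is bounded. It vanishes for $|y|\le\delta e^{s/2}$, and hence for large $s$
$$\|g\|\le\omega(s):=\exp(-\kappa e^s),\qquad\kappa=\delta^2/10 .$$
The bound on $\nabla^2w$ also gives, by interpolation,
\begin{equation}\label{interp}
\sup_{|y|\le A}|\nabla w|^{n+2}\le Ce^{(A+1)^2/4}h^2\quad\text{if }A+1\le\delta e^{s/2}.
\end{equation}

\subsection{The frequency function}

We say that $a$ is \emph{flat} if $h_a=O(\omega^{1/2})$ as $s\to\infty$. Where $h>0$ we define $\NN=\|\nabla\phi\|^2/h^2$.

\begin{lem}\label{lem-freq}
If $a$ is not flat, then for large $s$ we have $h>0$, and $\NN$ and $(\log h)'$ are bounded.
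\end{lem}

\begin{proof}
Let $f=V\phi+g$. Since $\LL\phi+\NN\phi$ is orthogonal to $\phi$, \eqref{eq-phi} gives
$$(\log h)'=\frac12-\NN+\frac{\langle f,\phi\rangle}{h^2},$$
\begin{equation}\label{freq}
\NN'=-\frac2{h^2}\big\langle\LL\phi+\NN\phi,\ \LL\phi+\NN\phi+f\big\rangle\le\frac{\|f\|^2-\|\LL\phi+\NN\phi\|^2}{h^2}.
\end{equation}
For large $s$, wherever $h\ge\omega$ we have $\|f\|\le2h$, and therefore
\begin{equation}\label{rough}
\NN'\le4,\qquad-\NN-2\le(\log h)'\le3-\NN .
\end{equation}

{\bf 1.} As $h\omega^{-1/2}$ is unbounded, there are arbitrarily large $s_1$ at which $h\ge\omega^{1/2}$ and $(h\omega^{-1/2})'\ge0$. Then $\NN(s_1)\le3+\frac\kappa2e^{s_1}$. If $s_1$ is large, then for $s\ge s_1$, as long as $h\ge\omega$,
$$(\log h)'\ge-5-\tfrac\kappa2e^{s_1}-4(s-s_1)\ge-\kappa e^s=(\log\omega)' .$$
So $h\ge\omega$ for all $s\ge s_1$. By \eqref{rough}, $\NN\le Cs$ and $h\ge e^{-Cs^2}$. In particular $\omega=o(h)$. Using the Gaussian inequality $\||y|\phi\|\le C(\|\nabla\phi\|+\|\phi\|)$, we obtain for every $A>0$
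\begin{equation}\label{f-small}
\frac{\|f\|}h\le\sup_{|y|\le A}|V|+\frac{C\sqrt{1+\NN}}A+o(1).
\end{equation}

{\bf 2.} Let $\nu\in\{\frac14,\frac34,\frac54,\dots\}$. Its distance from the spectrum of $-\LL$ is $\frac14$. So by \eqref{freq},
\begin{equation}\label{barrier}
\NN(s)=\nu\ \text{ and }\ \|f\|<h/4\quad\Longrightarrow\quad\NN'(s)<0 .
\end{equation}

Suppose that $\NN\to\infty$. Then $h$ decays faster than any exponential. Fix $k$ and take $A=\sqrt{ks}$. By \eqref{interp}, $A\sup_{|y|\le A}|\nabla w|\to0$. As $w(0,s)\to0$, we get $\sup_{|y|\le A}|V|\to0$. Then \eqref{f-small} and $\NN\le Cs$ give $\limsup\|f\|/h\le Ck^{-1/2}$. For large $k$, \eqref{barrier} prevents $\NN$ from crossing any level $\nu$ upwards at late times, a contradiction.

Hence $\liminf\NN<\nu$ for some $\nu$. By \eqref{V-small} and \eqref{f-small} with a fixed large $A$, we have $\|f\|<h/4$ at all late times at which $\NN=\nu$. So $\NN<\nu$ eventually, by \eqref{barrier}. The bound on $(\log h)'$ follows from \eqref{rough}.
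\end{proof}

Next we show that the mean of $\phi$, which is an unstable mode, is negligible at every blow-up point.

\begin{lem}\label{lem-mean}
For every $\theta\in(0,1)$ there is $s_\theta$ such that
$$\Big|\int\phi_b(y,s)\,d\gamma\Big|\le\theta h_b(s)+\omega(s)\quad\text{for all }b\in\Sigma\cap B_\delta(a_0),\ s\ge s_\theta .$$
\end{lem}

\begin{proof}
Let $\beta=\int\phi_b\,d\gamma$ and $Z=\|\phi_b-\beta\|$. By \eqref{V-small}, $\|V\|\to0$ and $V\le o(1)$. So \eqref{eq-phi} and the Poincar\'e inequality give, uniformly in $b$,
$$|\beta|'\ge\tfrac12|\beta|-o(1)h_b-\omega,\qquad Z'\le o(1)h_b+\omega .$$
Let $F=|\beta|-\theta Z-\omega$. Where $F>0$ we have $h_b\le(1+\theta^{-1})|\beta|$. Also $-\omega'\ge2\omega$ for large $s$. Hence there is $s_\theta$ such that $F'\ge\frac14|\beta|\ge\frac14F$ wherever $F>0$ and $s\ge s_\theta$. Since $F$ is bounded, $F\le0$ for $s\ge s_\theta$.
\end{proof}

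\subsection{Tangent sets and flat points}

\begin{lem}\label{lem-tangent}
If $a$ is not flat, then every tangent set of $\Sigma$ at $a$ has Hausdorff dimension at most $n-1$.
\end{lem}

\begin{proof}
By \eqref{eq-phi} and the maximum principle,
$$|\phi(s)|\le Ce^{2\LL}|\phi(s-2)|+C\int_{s-2}^se^{(s-s')\LL}|g(s')|\,ds' .$$
Nelson's theorem \cite{Ne} states that $e^{s\LL}$ is a contraction from $L^2(\gamma)$ to $L^4(\gamma)$ if $e^s\ge3$. By Lemma \ref{lem-freq}, $h(s-2)\le Ch(s)$ and $h(s)\ge e^{-Cs}$. Since $\|g\|_{L^4(\gamma)}\le C\omega^{1/2}$, we get
\begin{equation}\label{L4}
\|\phi_a(s)\|_{L^4(\gamma)}\le Ch_a(s)\quad\text{for large }s.
\end{equation}

Let $S$ be the limit of $(\Sigma-a)/r_k$, with $r_k=e^{-s_k/2}\to0$. The functions $\Phi_k=\phi_a(s_k)/h_a(s_k)$ are bounded in $H^1(\gamma)$, which embeds compactly in $L^2(\gamma)$. So, up to a subsequence, $\Phi_k\to\Phi$ in $L^2(\gamma)$ with $\|\Phi\|=1$. The map
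$$\Psi(\xi)=\int\Phi(y+\xi)\,d\gamma(y)=e^{-|\xi|^2/4}\int\Phi(y)e^{y\cdot\xi/2}\,d\gamma(y)$$
is real analytic. It is not identically zero, because the exponentials span a dense subspace of $L^2(\gamma)$.

Let $\xi\in S$, and take $b_k=a+r_k\xi_k\in\Sigma$ with $\xi_k\to\xi$. Then $\phi_{b_k}(y,s_k)=\phi_a(y+\xi_k,s_k)$. By \eqref{L4} and H\"older's inequality, $h_{b_k}(s_k)\le Ch_a(s_k)$. So Lemma \ref{lem-mean} gives
$$\Psi(\xi)=\lim_{k\to\infty}\frac1{h_a(s_k)}\int\phi_{b_k}(y,s_k)\,d\gamma=0.$$
Thus $S$ lies in the zero set of $\Psi$, which has dimension at most $n-1$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm-3}.}
Let $\FF$ be the set of points having a neighborhood which is contained in $\Sigma$ and on which $|\nabla u|\le Ce^{-c/(T-t)}$ for some $c,C>0$ and all $t$ near $T$. It is an open subset of $\Oo$.

Let $a_0$ and $\delta$ be as above, and let $a\in\Sigma\cap B_\delta(a_0)$ be flat. We apply \eqref{interp} with $A=\frac\delta2e^{s/2}$. Since $\kappa>\delta^2/16$, we get $|\nabla u|\le Ce^{-c/(T-t)}$ in $B_{\delta/2}(a)$. As $u(a,t)\to\infty$, this ball lies in $\Sigma$. So $B_{\delta/2}(a)\subset\FF$.

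Conversely, if $a\in\FF\cap B_\delta(a_0)$, then $h_a$ decays faster than any exponential, and $a$ is flat by Lemma \ref{lem-freq}. Consequently, if $a_0$ belongs to the closure of $\FF$, then $a_0\in\FF$. So $\FF$ is both open and closed in $\Oo$.

The set $\Oo$ is connected and dense in $\Omega$, because $\Sigma_*$ is closed in $\Omega$ and $\HH^{n-1}(\Sigma_*)=0$. Hence there are two cases.

If $\FF=\emptyset$, there are no flat points. By Lemma \ref{lem-tangent} and \eqref{federer}, $\HH^d(\Sigma\cap\Oo)=0$ for every $d>n-1$. Together with Theorem \ref{thm-2}, this shows that $\Sigma$ has dimension at most $n-1$.

If $\FF=\Oo$, then $\Sigma=\Omega$, and $\nabla u(x,t)\to0$ as $t\to T$ for $x$ in a dense subset of $\Omega$. For the Dirichlet problem this is excluded by Lemma \ref{lem-planes} below.\hfill$\square$

\subsection{Two lemmas on the Dirichlet problem}

\begin{lem}\label{lem-temp}
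Every solution of the Dirichlet problem is tempered.
\end{lem}

\begin{proof}
The energy $J=\int_\Omega(\frac12|\nabla u|^2-e^u)\,dx$ is nonincreasing in time. Let $Y=\frac12\int_\Omega u^2dx$. On $[T/2,T)$ we have
$$Y'=-2J+\int_\Omega(u-2)e^u\,dx\ge\int_\Omega e^u\,dx-C\ge cY^2-C .$$
Since $Y$ is finite before time $T$, it follows that $Y(t)\le C/(T-t)$. Integrating the first inequality, and using $\int_\Omega|\nabla u|^2\le C+2\int_\Omega e^u$, we get
$$\int_{T/2}^t\int_\Omega\big(|\nabla u|^2+e^u\big)\,dx\,dt'\le\frac C{T-t}.$$
So \eqref{temp} holds with $j=2$.
\end{proof}

\begin{lem}\label{lem-planes}
For every solution of the Dirichlet problem there are a ball $B\subset\Omega$ and $c>0$ such that $|\nabla u|\ge c$ in $B\times[T/2,T)$.
\end{lem}

\begin{proof}
We use moving planes, as in \cite{FM}. After a rotation, a point of $\overline\Omega$ farthest from the origin is $x^*=(d,0,\dots,0)$ with $d>0$. The outer normal there is $e_1$, and Hopf's lemma gives $\pa_1u(x^*,T/2)<0$.

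The caps $\Omega_\lambda=\Omega\cap\{x_1>\lambda\}$ shrink to $x^*$ as $\lambda\uparrow d$. Hence there is $\lambda_0<d$ with the following property. For $\lambda\in[\lambda_0,d)$ and $x\in\Omega_\lambda$, the segment joining $x$ to its reflection $x^\lambda$ in $\{x_1=\lambda\}$ lies in $\Omega$, and $\pa_1u(\cdot,T/2)<0$ on it.

By the maximum principle, $u(x,t)\le u(x^\lambda,t)$ in $\Omega_\lambda\times[T/2,T)$ for these $\lambda$. Therefore $-\pa_1u\ge0$ in $\Omega_{\lambda_0}\times[T/2,T)$. There $-\pa_1u$ is a supersolution of the heat equation, and it is positive at $t=T/2$. So it has a positive lower bound on $B\times[T/2,T)$ for every ball $B\Subset\Omega_{\lambda_0}$.
\end{proof}

\end{document}
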